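\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Kruskal--Katona type theorems for clique complexes of bounded Leray number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clique complexes of chordal graphs are the $1$-Leray flag complexes.
We prove a Kruskal--Katona type theorem and a sharp upper bound theorem for
$2$-Leray flag complexes of every dimension. For $\ell$-Leray flag complexes
with $\ell\ge3$, the sharp upper bound theorem is proved when the number of
vertices is large.
\end{abstract}

\section*{Introduction}
Herzog, Hibi, Murai, Trung and Zheng \cite{HHMTZ} determined the $f$-vectors
of quasi-forests, that is, of clique complexes of chordal graphs, and
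Goodarzi \cite{Go} refined their theorem by prescribing the connectivity.
Quasi-forests form the first level of a hierarchy which exhausts all flag
complexes: they are the $1$-Leray flag complexes. (A complex is $\ell$-Leray
if no induced subcomplex has homology in dimension $\geq\ell$. Equivalently,
its Stanley--Reisner ring has regularity at most $\ell$.)

Each of the two hypotheses has been studied separately. Kalai \cite{K1,K2}
characterized the $f$-vectors of $\ell$-Leray complexes, and Frohmader
\cite{Fro} proved that the $f$-vector of a flag complex is that of a balanced
complex. Much less is known when both are imposed. Eckhoff \cite{E} found the
sharp upper bounds for nerves of axis-parallel boxes in $\mathbb R^\ell$, and
B\'ar\'any and Kalai \cite{BK} ask for an extension to all $\ell$-Leray flag
complexes. Blumer \cite[Proposition 3.7]{Bl} proved the expected bound on the
number of edges for acyclic flag complexes of dimension two, and asked for it
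in higher dimensions \cite[Question 3.5]{Bl}. Fl{\o}ystad and Holmsen
\cite{FH} obtained density bounds for $2$-Leray flag complexes without induced
$4$-cycles.

In this paper we extend the main theorem of \cite{HHMTZ} from $\ell=1$ to
$\ell=2$ (Theorems \ref{main} and \ref{KK}). This solves the problem of
B\'ar\'any and Kalai for $\ell=2$. The proofs are given in Section 2. In
Section 3 we solve that problem for every $\ell$ and every dimension, provided
that the number of vertices is large (Theorem \ref{large}). For $\ell\geq 3$
and few vertices it remains open.

\section{Kruskal--Katona type theorems}
Fix a field $K$. For a simplicial complex $\Delta$, let $f_i(\Delta)$ be the
number of faces with $i+1$ vertices, and $\Delta_W$ the subcomplex induced on
$W$. We call $\Delta$ {\em $\ell$-Leray} if $\tilde H_i(\Delta_W;K)=0$ for all
$W$ and all $i\ge\ell$, and {\em flag} if it is the clique complex of a graph.

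Let $T_{r,\ell}$ be the graph on $\{1,2,\ldots\}$ in which distinct vertices
$u,v$ are nonadjacent exactly when $u,v>r$ and $u\equiv v \pmod \ell$. Write
$\TT_{r,\ell}(n)$ for the clique complex of its restriction to
$[n]=\{1,\ldots,n\}$. It is $\ell$-Leray, because an induced subcomplex is a
cone or has dimension less than $\ell$. For $n\ge r+\ell$ it has dimension
$r+\ell-1$. Put
\[
\varphi_r(m)=f_1(\TT_{r,2}(m))=
\begin{cases}\binom m2,& 0\le m\le r+2,\\[2pt]
\binom m2-\lfloor (m-r-1)^2/4\rfloor,& m\ge r+2.\end{cases}
\]
The increments of $\varphi_r$ are nonnegative and nondecreasing, so
$\varphi_r$ is nondecreasing and superadditive. Order the edges of $T_{r,2}$
by their larger end, and then by their smaller end. Let $\Lambda_r(N)$ be the
clique complex of the graph formed by the first $N$ edges. We shall see that
it is $2$-Leray.

Given $(f_0,\ldots,f_{r+1})$, define $a_{-1}=f_0$ and
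\begin{equation}\label{aj}
\sum_{i=1}^{r+1}f_i(x-1)^{i-1}=\sum_{j=0}^r a_jx^j,\qquad e_j=a_j+\cdots+a_r .
\end{equation}
Equivalently,
\begin{equation}\label{ej}
f_1=e_0,\qquad f_i=\sum_{j=1}^r\binom{j-1}{i-2}e_j\quad(i\ge2).
\end{equation}
In this notation, \cite[Theorem 1.1]{HHMTZ} says that the $f$-vectors of
quasi-forests of dimension $r+1$ are described by
$a_{-1}>a_0>\cdots>a_r>0$.

\begin{Theorem}\label{main}
Let $r\ge0$. For a sequence $f=(f_0,\ldots,f_{r+1})$ of positive integers the
following are equivalent:

(i) $f$ is the $f$-vector of a $2$-Leray complex which is contained in a
$2$-Leray flag complex of dimension $r+1$;

(ii) $f$ is the $f$-vector of a $2$-Leray subcomplex of $\TT_{r,2}(f_0)$;

(iii) $a_j>0$ and $a_j+\cdots+a_r\le\varphi_{r-j}(a_{j-1})$ for
$0\le j\le r$.

In particular, every $2$-Leray flag complex of dimension $r+1$ satisfies
(ii) and (iii).
\end{Theorem}

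For arbitrary $2$-Leray complexes, Kalai's inequalities have
$\binom{a_{j-1}}2$ in place of $\varphi_{r-j}(a_{j-1})$, which is larger by a
factor approaching two. The inequalities (iii) lead to bounds which are
attained by flag complexes.

\begin{Theorem}\label{KK}
Let $\Delta$ be a $2$-Leray flag complex of dimension at most $r+1$ with $n$
vertices.

(a) If $f_i(\Delta)\le f_i(\Lambda_r(N))$ for some $i\ge1$, then
$f_k(\Delta)\le f_k(\Lambda_r(N))$ for all $k\ge i$.

(b) One has $f_k(\Delta)\le f_k(\TT_{r,2}(n))$ for all $k$.
\end{Theorem}

\begin{Theorem}\label{large}
For all $\ell\ge1$ and $r\ge0$ there is $n_0$ such that every $\ell$-Leray
flag complex $\Delta$ of dimension at most $r+\ell-1$ with $n\ge n_0$ vertices
satisfies $f_k(\Delta)\le f_k(\TT_{r,\ell}(n))$ for all $k$.
\end{Theorem}

Theorems \ref{main} and \ref{KK} will be deduced together from Lemmata
\ref{exact}--\ref{construct}.

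\section{$f$-vectors of $2$-Leray flag complexes}
Let $K\{\Delta\}$ be the exterior algebra on variables $\xi_v$, one for each
vertex, modulo the monomials of the nonfaces. After extending $K$, choose
linear forms $\theta_i=\sum_v\theta_{iv}\xi_v$ with algebraically independent
coefficients, and put
\[
\beta^{(j)}_q(\Delta)=\dim_K\bigl(K\{\Delta\}/(\theta_1,\ldots,\theta_j)\bigr)_q .
\]
Let $C_q$ be the vector space whose basis consists of the faces with $q$
vertices, and let $\partial_i\colon C_q\to C_{q-1}$ be the transpose of
multiplication by $\theta_i$. Then $\beta_q^{(j)}$ is the dimension of the
common kernel of $\partial_1,\ldots,\partial_j$ on $C_q$. The last assertion
of our first lemma is known from algebraic shifting \cite{K2}.

\begin{Lemma}\label{exact}
Let $\Delta$ be $\ell$-Leray of dimension at most $r+\ell-1$, and let
$P=K[t_1,\ldots,t_r]$. The complex $(P\otimes C_\bullet,\sum t_i\partial_i)$
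is exact at $P\otimes C_q$ for $q>\ell$. In particular,
$\beta^{(r)}_{\ell+1}(\Delta)=0$.
\end{Lemma}

\begin{proof}
Let $S=K[z_v]$, and give $S\otimes C_\bullet$ the differential
$F\mapsto\sum_{v\in F}\pm z_v(F\setminus v)$. In a multidegree with support
$W$ this is the augmented chain complex of $\Delta_W$. Hence
$0\to S\otimes C_{\ell+r}\to\cdots\to S\otimes C_\ell$ is acyclic.

By the Buchsbaum--Eisenbud criterion \cite{BE}, a complex
$0\to F_r\to\cdots\to F_0$ of finite free modules over a polynomial ring is
acyclic if and only if, for $1\le i\le r$, the minors of size
$\sum_{k\ge i}(-1)^{k-i}\operatorname{rank}F_k$ of the $i$th map generate an
ideal of height at least $i$. (The unit ideal has infinite height.) Our
complex is multigraded, so these are monomial ideals, and a prime containing
the $i$th one contains at least $i$ variables. Under
$z_v\mapsto\sum_k\theta_{kv}t_k$, any $i\le r$ variables become linearly
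independent. Thus the criterion still holds over $P$.

A cycle in $1\otimes C_{\ell+1}$ is therefore a boundary. It is zero, since
boundaries have positive degree in the $t_i$.
\end{proof}

The next lemma is where flagness enters. Weigel \cite[Corollary 2.12]{W}
observed that Koszul algebras of global dimension two satisfy a reversed
Golod--Shafarevich inequality, and Blumer \cite{Bl} applied this to
Bestvina--Brady Lie algebras. We follow their idea. Our Lie algebra $N$ need
not be Koszul, or even finitely generated, so we pass to a subalgebra.

\begin{Lemma}\label{lie}
Let $\Gamma$ be a $2$-Leray flag complex of dimension at most $r+1$ with $n$
vertices. Then $\beta_2^{(j)}(\Gamma)\le\varphi_{r-j}(n-j)$ for
$0\le j\le\min\{r,n\}$.
\end{Lemma}

\begin{proof}
If $n\le r+2$, the bound is $\binom{n-j}2$ and is trivial. Let $m=n-r>2$.
One has $\beta_2^{(i)}\le\beta_2^{(i+1)}+(n-i-1)$ and
$\varphi_{r-j}(n-j)=\lfloor m^2/4\rfloor+\sum_{i=j}^{r-1}(n-i-1)$. So it is
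enough to prove that $\rho=\beta_2^{(r)}$ is at most $m^2/4$.

Let $L$ be the graded Lie algebra with generators $y_v$ of degree one and
relations $[y_u,y_v]=0$ for the edges $\{u,v\}$ of $\Gamma$. Let $U=U(L)$ be
its enveloping algebra. Since $\Gamma$ is flag, $K\{\Gamma\}$ is Koszul
\cite{Fr}, with quadratic dual $U$. In other words, $U\otimes C_\bullet$ with
the differential $F\mapsto\sum\pm y_v(F\setminus v)$ is a free resolution of
$K$ over $U$.

Map $L$ onto the abelian Lie algebra with basis $t_1,\ldots,t_r$ by
$y_v\mapsto\sum_i\theta_{iv}t_i$, and let $N$ be the kernel. By the
Poincar\'e--Birkhoff--Witt theorem, $U$ is free over $U(N)$ and
$K\otimes_{U(N)}U=P$. Lemma \ref{exact} gives
\[
\operatorname{Tor}_3^{U(N)}(K,K)=H_3(P\otimes C_\bullet)=0 .
\]
As $U(N)$ is connected and graded, $K$ has projective dimension at most two
over $U(N)$.

Let $A$ be the enveloping algebra of the Lie subalgebra generated by the
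degree one part $N_1$, which has dimension $m$. Since $U(N)$ is free over $A$,
the minimal resolution of $K$ over $A$ has the form
\[
0\to A\otimes W\to A\otimes N_1\to A\to K\to0 .
\]
Here $W_2$ is the kernel of $N_1\otimes N_1\to U_2$. It consists of the linear
combinations of the tensors $y_u\otimes y_v-y_v\otimes y_u$, with $\{u,v\}$ an
edge, which lie in $N_1\otimes N_1$. This is the common kernel of
$\partial_1,\ldots,\partial_r$ on $C_2$, so $\dim W_2=\rho$.

The numbers $h_k=\dim A_k$ are positive, because $A$ is a domain. By
exactness, $h_k-mh_{k-1}+\rho h_{k-2}\le0$ for $k\ge2$. The positive numbers
$q_k=h_k/h_{k-1}$ thus satisfy
\[
q_k\le m-\rho/q_{k-1}\le q_{k-1}+m-2\sqrt\rho
\]
for all $k\ge 2$. This forces $m\ge2\sqrt\rho$.
\end{proof}

\begin{Lemma}\label{necessary}
Let $\Delta$ be a $2$-Leray subcomplex of a $2$-Leray flag complex $\Gamma$ of
dimension at most $r+1$. Then the numbers (\ref{aj}) attached to $f(\Delta)$
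satisfy $a_j\ge0$ and $e_j\le\varphi_{r-j}(a_{j-1})$ for $0\le j\le r$.
\end{Lemma}

\begin{proof}
Let $n=f_0$ and $\theta_S=\prod_{i\in S}\theta_i$ for $S\subset[n]$. The
exterior algebraic shifting $\Delta^e$ consists of those $S$ for which
$\theta_S\in K\{\Delta\}$ is not a linear combination of the $\theta_{S'}$
with $S'$ of the same size and lexicographically earlier. It is a shifted
complex with $f(\Delta^e)=f(\Delta)$, and it is again $2$-Leray \cite{K2,AH}.
In particular its minimal nonfaces have at most three elements. Consequently:

\smallskip
$(*)$ If $F\in\Delta^e$ has at least three elements larger than $i$, then
$F\cup\{i\}\in\Delta^e$.
\smallskip

\noindent Indeed, all $3$-subsets of $F\cup\{i\}$ are faces by shiftedness.

Sort the faces of $\Delta^e$ by their third largest element. Then $(*)$ and
(\ref{ej}) show that $e_j$ is the number of faces of $\Delta^e$ with $j+2$
elements which contain $[j]$. Hence $a_j\ge0$. The sets containing $[j]$ come
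first lexicographically, so
\[
e_j=\dim\theta_{[j]}K\{\Delta\}_2 .
\]
The inequality for $j=0$ follows from Lemma \ref{lie} for $\Gamma$ restricted
to the vertices of $\Delta$. Let $j\ge1$, and assume $e_j>0$, as we may.

Put $Z=\{z\in K\{\Delta\}_{j+1}:\theta_1z=\cdots=\theta_jz=0\}$. We claim that
\begin{equation}\label{Z}
\dim Z\le a_{j-1}.
\end{equation}
Expand $0\ne z\in Z$ in the basis $\{\theta_S:S\in\Delta^e\}$, and let $S$ be
the last set which occurs. If $i\le j$ and $i\notin S$, then
$S\cup\{i\}\notin\Delta^e$, for otherwise $\theta_iz\ne0$. By $(*)$, $S$
contains $[j-1]$. Moreover $S$ does not arise by removing $j$ from a face of
$\Delta^e$ containing $[j]$. There are $e_{j-1}-e_j=a_{j-1}$ such faces $S$,
and (\ref{Z}) follows.

Call two faces of $\Delta$ with $j+2$ vertices equivalent if they are linked
by a chain of such faces in which consecutive members share $j+1$ vertices.
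Let $\mathcal C_1,\ldots,\mathcal C_s$ be the classes. Let $V_i$ be the vertex
set of $\mathcal C_i$, let $n_i=|V_i|$, and let $\mathcal D_i$ be the set of
$(j+1)$-subsets of members of $\mathcal C_i$. The $\mathcal D_i$ are pairwise
disjoint.

The projection of $\theta_{[j]}K\{\Delta\}_2$ to the coordinates in
$\mathcal C_i$ is a quotient of $\theta_{[j]}K\{\Gamma_{V_i}\}_2$, whose
dimension is at most $\beta_2^{(j)}(\Gamma_{V_i})$. By Lemma \ref{lie},
\begin{equation}\label{upper}
e_j\le\sum_i\varphi_{r-j}(n_i-j).
\end{equation}

For a linear form $y$ supported on $V_i$, let $z_i(y)$ be the part of
$\theta_{[j]}y$ supported on $\mathcal D_i$. For $k\le j$, the product
$\theta_kz_i(y)$ is the part of $\theta_k\theta_{[j]}y=0$ supported on
$\mathcal C_i$. Thus $z_i(y)\in Z$. Suppose that $z_i(y)=0$. Then on each
member of $\mathcal D_i$ the form $y$ agrees with a linear combination of
$\theta_1,\ldots,\theta_j$. Any $j$ coordinates determine this combination,
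and $\mathcal D_i$ is connected through intersections of size $j$. So one
combination works on all of $V_i$, and $z_i$ has rank $n_i-j$.

It follows that $\sum_i(n_i-j)\le\dim Z$. Now combine (\ref{Z}), (\ref{upper})
and the superadditivity of $\varphi_{r-j}$.
\end{proof}

\begin{Lemma}\label{construct}
Let $G_0\supset\cdots\supset G_r$ be sets of edges of $\TT_{r,2}(n)$. Suppose
that the edges in $G_j$ have both ends larger than $j$, and that
$\{j,v\}\in G_{j-1}$ whenever $j\ge1$ and $v$ lies on an edge in $G_j$. Then
the empty set, the vertices, and the sets $A\cup\eps$ with $0\le j\le r$,
$\eps\in G_j$ and $A\subset[j]$ form a $2$-Leray subcomplex of
$\TT_{r,2}(n)$, for which $e_j=|G_j|$.
\end{Lemma}

\begin{proof}
Suppose $A\ne\emptyset$ and let $i=\max A$. Removing one end of $\eps$ from
$A\cup\eps$ leaves $(A\setminus i)\cup\{i,v\}$, where $\{i,v\}\in G_{i-1}$.
So we have a subcomplex. Counting its faces by their two largest elements
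gives $a_j=|G_j\setminus G_{j+1}|$, where $G_{r+1}=\emptyset$.

Let $W\subset[n]$ and $w=\min W$. A face in $W$ with at least three vertices
remains a face when $w$ is added. Thus every cycle of dimension at least two
in $W$ lies in the star of $w$, and is a boundary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{KK}]
((ii) $\Rightarrow$ (i)) Take $\TT_{r,2}(f_0)$ as the flag complex.

((i) $\Rightarrow$ (iii)) Apply Lemma \ref{necessary}. Since
$e_j\ge a_r=f_{r+1}>0$, the inequalities force $a_{j-1}>0$.

((iii) $\Rightarrow$ (ii)) The restriction of $T_{r,2}$ to the vertices larger
than $j$ is a copy of $T_{r-j,2}$. Let $G_j$ consist of its first $e_j$ edges,
let $\eps$ be the last of them, and let $w=\max\eps$. By (iii),
$w-j\le a_{j-1}$. For $j=0$ this says that $G_0$ lies on $[f_0]$.

For $j\ge1$, consider the edges up to $\eps$ which have both ends at least
$j$. They are the edges in $G_j$ and the edges $\{j,v\}$ with $j<v\le w$.
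Their number is $e_j+w-j\le e_{j-1}$, so they all belong to $G_{j-1}$. Hence
Lemma \ref{construct} applies.

(Theorem \ref{KK}) Let $\Lambda=\Lambda_r(N)$, and now let $G_j$ be the set of
its edges with both ends larger than $j$. The third largest element of a
clique of $T_{r,2}$ is at most $r$. Therefore $\Lambda$ is the complex of
Lemma \ref{construct}. So it is $2$-Leray and $e_j(\Lambda)=|G_j|$. Put
$\delta_j=e_j(\Delta)-e_j(\Lambda)$.

Suppose that $j\ge1$ and $\delta_j>0$. Let $\eps$ be the first edge with both
ends larger than $j$ which is not in $G_j$, and let $w=\max\eps$. Then
$\varphi_{r-j}(w-1-j)\le|G_j|<e_j(\Delta)$, so $a_{j-1}(\Delta)\ge w-j$ by
Lemma \ref{necessary}. All edges in $G_{j-1}$ precede $\eps$, and hence
$|G_{j-1}|\le|G_j|+w-j<e_{j-1}(\Delta)$. Thus $\delta_{j-1}>0$. So there is
$j_0$ with $\delta_j>0$ for $j<j_0$ and $\delta_j\le0$ for $j\ge j_0$.

If $f_1(\Delta)\le f_1(\Lambda)$, then $j_0=0$ and (a) follows from
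(\ref{ej}). For $i\ge2$ one has $\binom{j-1}{i-1}=\mu_j\binom{j-1}{i-2}$,
where $\mu_j=\max\{0,(j-i+1)/(i-1)\}$ is nondecreasing in $j$. By (\ref{ej}),
\[
f_{i+1}(\Delta)-f_{i+1}(\Lambda)=\sum_{j\ge1}\mu_j\binom{j-1}{i-2}\delta_j
\le\mu_{j_0}\bigl(f_i(\Delta)-f_i(\Lambda)\bigr),
\]
and (a) follows by induction. Finally, $f_1(\Delta)\le\varphi_r(n)$ by Lemma
\ref{lie}. So (b) is the case $i=1$, $N=\varphi_r(n)$ of (a).
\end{proof}

\begin{Remark}
As in Frohmader's theorem, the complex in Theorem \ref{main} (ii) cannot
always be chosen flag. The vector $(4,5,1)$ satisfies (iii), but a graph with
four vertices and five edges has two triangles.
\end{Remark}

\section{The upper bound theorem for arbitrary Leray number}
Fix $\ell$ and $r$, and put $d=r+\ell$. Let $\Delta$ be as in Theorem
\ref{large}, and let $G$ be its graph. Write $k_j=f_{j-1}(\Delta)$ and
$\beta_j=\beta_j^{(r)}(\Delta)$. Let $\tau_j(m)$ be the number of $j$-cliques
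in the Tur\'an graph with $m$ vertices and $\ell$ parts. No $\ell$-partite
graph on $m$ vertices has more. By Lemma \ref{exact},
\begin{equation}\label{kalai}
k_{\ell+1}\le rk_\ell,\qquad
\sum_j k_jx^j\le(1+x)^r\sum_{j=0}^{\ell}\beta_jx^j
\end{equation}
coefficientwise. The corresponding polynomial for $\TT_{r,\ell}(n)$ is
$(1+x)^r\sum_j\tau_j(n-r)x^j$, and $\beta_j=\tau_j(n-r)$ for $j\le1$. Hence, if
Theorem \ref{large} fails, then for some fixed $j$ with $2\le j\le\ell$ there
is a sequence of such graphs with $n\to\infty$ and
\begin{equation}\label{counter}
\beta_j>\tau_j(n-r).
\end{equation}
We assume this and derive a contradiction. Implied constants depend only on
$\ell$ and $r$, and $c$ denotes a positive constant of this kind. Put
$\lambda=\binom{\ell-1}{j-1}$ and $\kappa=\binom{\ell-1}{j-2}$.

A {\em gap} is a pair of nonadjacent vertices. Two sets are {\em joined} if
every vertex of one is adjacent to every vertex of the other. Any $d+1$
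vertices contain a gap. Since $\Delta$ has no induced $\ell$-sphere:

\smallskip
(S1) There are no $\ell+1$ pairwise joined gaps.

(S2) A set joined to $\ell-1$ pairwise joined gaps induces a chordal graph.
\smallskip

\noindent Given a partition $V_1,\ldots,V_\ell$ of the vertices, an edge or a
gap is {\em inner} if it lies in one part, and {\em crossing} otherwise. A
{\em transversal} is a set with at most one vertex in each part.

We use the Erd\H{o}s--Simonovits stability method, in the following form
\cite{MQ}. Let $H$ be a fixed graph of chromatic number $\ell+1$. A graph on
$n$ vertices which has no subgraph $H$, and has at least $\tau_j(n)-o(n^j)$
cliques of size $j$, differs from the Tur\'an graph in $o(n^2)$ edges. By (S1)
this applies to $G$, with $H$ the complete graph on $\ell+1$ parts of size
$d+1$.

\begin{Lemma}\label{stability}
The graphs satisfying (\ref{counter}) can be chosen so that each has a
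partition into $\ell$ parts of size $n/\ell+o(n)$ with only $o(n)$ crossing
gaps. Moreover, with $a=\max|V_i|$,
\begin{equation}\label{many}
k_j\ge\tau_j(n)+r\kappa a^{j-1}-o(n^{j-1}).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\eta>0$. Repeatedly delete a vertex lying in fewer than
$(\lambda-\eta)(n'/\ell)^{j-1}$ cliques of size $j$, where $n'$ is the current
number of vertices. A deletion lowers $\beta_j$ by at most that number, and
lowers $\tau_j(n'-r)$ by $(\lambda+o(1))(n'/\ell)^{j-1}$. After $n/2$
deletions we would have $k_j\ge\beta_j\ge\tau_j(n')+c\eta n^j$, contrary to
stability. So the process stops earlier, and (\ref{counter}) persists. Letting
$\eta\to0$ slowly, we may assume that every vertex lies in at least
$(\lambda-o(1))(n/\ell)^{j-1}$ cliques of size $j$.

Choose a partition with the fewest inner edges. By stability the parts have
size $n/\ell+o(n)$, and there are $o(n^2)$ inner edges and crossing gaps. Let
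$p_i(v)$ be the number of neighbors of $v$ in $V_i$, divided by $a$. Then
$p(v)\in[0,1]^\ell$, and its smallest coordinate $p_*(v)$ is attained at the
part containing $v$. Writing $s$ for the elementary symmetric polynomial of
degree $j-1$, we have
\begin{equation}\label{degree}
s(p(v))\ge\lambda-o(1)\quad\text{for all }v .
\end{equation}

To prove (\ref{many}), choose vertices $v_{hi}\in V_i$ for $1\le h\le r$, all
distinct and each lying in $o(n)$ crossing gaps. Specialize $\theta_h$ to
$\sum_i\xi_{v_{hi}}$. Consider the products $\theta_h\xi_T$, where $\xi_T$ is
the monomial of a transversal $(j-1)$-clique $T$ avoiding these vertices.
Distinct products have no monomial in common, and all but $o(n^{j-1})$ of them
are nonzero. Specialization cannot increase a rank, so
\[
k_j-\beta_j\ge r\tbinom{\ell}{j-1}a^{j-1}-o(n^{j-1}).
\]
Now (\ref{many}) follows from (\ref{counter}), from
$\binom\ell{j-1}=\lambda+\kappa$, and from
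$\tau_j(n-r)=\tau_j(n)-r\lambda a^{j-1}+o(n^{j-1})$.

Next fix a small $\eps>0$, on which the terms $o(\cdot)$ may depend, and put
$B=\{v:p_*(v)\ge\eps\}$. By (\ref{kalai}),
$k_{\ell+1}\le ra^\ell+o(n^\ell)$. A vertex $v$ forms an $(\ell+1)$-clique
with $a^\ell\prod_ip_i(v)+o(n^\ell)$ transversals. Hence $|B|$ is bounded in
terms of $\eps$. For $v\notin B$, (\ref{degree}) shows that the other
$\ell-1$ coordinates of $p(v)$ are at least $1-O(\eps)$.

Let $G-B$ have $m_1$ inner edges and $m_0$ crossing gaps. Count the
$(\ell+1)$-cliques which consist of an inner edge of $G-B$ and one vertex
outside $B$ from each other part, and those which consist of a vertex of $B$
and a transversal of $G-B$. This gives
\begin{equation}\label{first}
(1-O(\eps))\frac{m_1}a+\sum_{v\in B}\prod_ip_i(v)\le r+o(1).
\end{equation}
In particular $m_1=O(n)$. So only $O(m_1^{3/2}n^{j-3}+m_1^2n^{j-4})=o(n^{j-1})$
of the $j$-cliques of $G-B$ contain more than one inner edge. At least
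$cm_0n^{j-2}$ transversal $j$-sets of $G-B$ are not cliques. Therefore
\begin{equation}\label{second}
k_j\le\tau_j(n)-cm_0n^{j-2}+\kappa m_1a^{j-2}
+a^{j-1}\sum_{v\in B}\bigl(s(p(v))-\lambda\bigr)+o(n^{j-1}).
\end{equation}
Put $g(p)=\lambda+\kappa\prod_ip_i-s(p)$. Combining (\ref{many}),
(\ref{first}) and (\ref{second}) yields
\begin{equation}\label{slack}
c\,\frac{m_0}n+\sum_{v\in B}g(p(v))\le O(\eps)+o(1).
\end{equation}

At a vertex of $[0,1]^\ell$, the value of $g$ is $0$ if at most one coordinate
vanishes, and is at least $1$ otherwise. Since $g$ is affine in each variable,
$g(p)\ge(1-p_i)(1-p_k)$ for $i\ne k$. Let $v\in B\setminus V_k$. If
$p_*(v)\le1/2$, then $1-p_k(v)\le2g(p(v))$. By (\ref{first}) only $O(1)$
vertices of $B$ have $p_*(v)>1/2$, and these satisfy
$(1-p_k(v))^2\le g(p(v))$. Thus (\ref{slack}) bounds the total number of
crossing gaps by $(O(\sqrt\eps)+o(1))n$. The partition does not depend on
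$\eps$, and the lemma follows.
\end{proof}

A vertex is {\em full} if it lies in no crossing gap. All but $o(n)$ vertices
are full, so each part contains a {\em full gap}, that is, a gap of two full
vertices. A vertex of $V_i$ is {\em strong} if it is joined to a full gap in
$V_i$. A clique in $V_i$ is {\em good} if its set of non-full vertices is
joined to a full gap in $V_i$. Each vertex of a good clique is full or strong.
Let $Y_i$ be the set of vertices in $V_i$ which have a strong non-neighbor
outside $V_i$.

Recall that a chordal graph has an {\em elimination order}: a linear order in
which each vertex $y$ together with its later neighbors forms a clique $F_y$.

\begin{Lemma}\label{structure}
(a) Let $u\in V_i$ and $u'\in V_k$ form a crossing gap, and let $A$ and $A'$
be their sets of common neighbors in $V_i$ and $V_k$. No gap in $A$ is joined
to a gap in $A'$. If $u'$ is strong, then $A$ is a clique and $u$ is not
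strong. In particular, good cliques avoid $Y_i$.

(b) A union of good cliques, one from each part, is a clique. If $R$ is a
union of good cliques, one from each $V_k$ with $k\ne i$, then $G[V_i\cup R]$
is chordal. For each good clique $Q_i\subset V_i$, it has an elimination order
which begins with $Y_i$ and ends with $Q_i\cup R$.

(c) In any elimination order of $G[V_i]$, all but $o(n)$ vertices $y$ are full
and have $F_y$ good.

(d) If $Q_i$ is a largest good clique in $V_i$, then
$Q=Q_1\cup\cdots\cup Q_\ell$ has $d$ vertices.
\end{Lemma}

\begin{proof}
(a) Two such gaps, together with $\{u,u'\}$ and full gaps in the other parts,
would contradict (S1). If $u'$ is strong, then $A'$ contains a full gap, so
$A$ contains no gap. If $u$ were strong too, $A$ would contain a full gap.

(b) The first assertion follows from (a). The full vertices of $R$ are
adjacent to all other vertices of $V_i\cup R$. The remaining vertices are
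joined to full gaps in the $\ell-1$ parts other than $V_i$. So $G[V_i\cup R]$
is chordal by (S2).

Call a set {\em convex} if it contains every induced path between two of its
vertices. We claim that $W=(V_i\setminus Y_i)\cup R$ is convex in
$G[V_i\cup R]$. Suppose that an induced path with ends in $W$ passes through
$y\in Y_i$. Each vertex of $R$ is adjacent to all other vertices of $W$, so
the path lies in $V_i$. Let $z\notin V_i$ be a strong non-neighbor of $y$. It
is adjacent to both ends of the path. Hence $G[V_i\cup\{z\}]$ has an induced
cycle of length at least four. But $\{z\}$ and $\emptyset$ are good cliques,
so this graph is chordal. This proves the claim.

In a chordal graph, every vertex which is not simplicial lies on an induced
path between two simplicial vertices \cite{FJ}. Thus there is a simplicial
vertex outside any proper convex set. Apply this repeatedly, first to $W$ and
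then to the clique $Q_i\cup R$.

(c) Since $G[V_i]$ is chordal with cliques of size at most $d$, it has only
$o(n)$ cliques consisting of non-full vertices. Suppose that $y$ is full and
$F_y$ is not good. The non-full vertices of $F_y$ then have at most $d$ common
full neighbors in $V_i$, and $y$ is one of them. So there are $o(n)$ such $y$.

(d) By (c), $G[V_i]$ has at most $(|Q_i|-1)a+o(n)$ edges. Counting as in
(\ref{second}) gives
$k_j\le\tau_j(n)+(|Q|-\ell)\kappa a^{j-1}+o(n^{j-1})$. By (\ref{many}),
$|Q|\ge d$ for large $n$. Equality holds because $Q$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $X_i=V_i\setminus Q$, and let $M$ be the number of crossing gaps which
avoid $Q$. For each $i$, fix an elimination order of $G[V_i\cup Q]$ which
begins with $Y_i$ and ends with $Q$. Call $y\in X_i$ {\em regular} if it is
full and $F_y\cap V_i$ is good. By Lemma \ref{structure} (c), only $o(n)$
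vertices of $X_1\cup\cdots\cup X_\ell$ are not regular.

\smallskip
{\em Step 1: dividing the faces into blocks.}
The {\em leaders} of a clique $\sigma$ are the first vertices of the nonempty
sets $\sigma\cap X_i$. They form a transversal clique $T$ avoiding $Q$. The
cliques with given $T$ form a {\em block}
\[
\{T\cup\rho:\rho\text{ a clique in }L_T\}.
\]
Here $L_T$ consists of those common neighbors of $T$ which lie in $Q$, or lie
in some $X_i$ after a leader in $X_i$. Each $L_T\cap(X_i\cup Q)$ is a clique,
so $|L_T|=O(1)$.

Order the blocks first by the set $J=\{i:T\cap Y_i\ne\emptyset\}$, with larger
sets coming earlier. For fixed $J$, order them lexicographically by their
leaders, an absent leader counting as latest. When $J=\{i\}$, compare the
leaders in $X_i$ last. Enlarging a clique never moves it to a later block.

We modify some of the blocks. Fix $i$ and a transversal $T'$ of regular
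vertices outside $V_i$. For $k\ne i$, put $R_k=F_y\cap V_k$ if $T'$ has a
vertex $y$ in $V_k$, and $R_k=Q_k$ otherwise. These cliques are good; let $R$
be their union. The blocks of $T'\cup\{y\}$ with $y\in Y_i$ are consecutive.
Together they consist of the cliques of $G[V_i\cup R]$ which contain $T'$ and
meet $Y_i$. By Lemma \ref{structure} (b), $G[V_i\cup R]$ has an elimination
order beginning with $Y_i$. Divide these cliques afresh, according to their
first vertex $y$ in that order, and order the new blocks accordingly. They are
again indexed by $T=T'\cup\{y\}$ and have the same form, but now $L_T$ is a
clique. Do this for all $i$ and $T'$.

The initial unions of blocks span a chain of ideals in $K\{\Delta\}$. The
successive quotients are the algebras $K\{\Delta_{L_T}\}$, with degrees raised
by $|T|$. Hence
\begin{equation}\label{blocks}
\beta_j\le\sum_T\beta^{(r)}_{j-|T|}(\Delta_{L_T}).
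\end{equation}
If $L_T$ is a clique, then $|L_T|\le r+\ell-|T|$, and the term of $T$ is at
most $\binom{\ell-|T|}{j-|T|}$. This bound is also valid whenever $|T|\ge j$.
Call the remaining $T$ {\em exceptional}. Their terms are $O(1)$.

\smallskip
{\em Step 2: there are at most $M\cdot o(n^{j-2})$ exceptional $T$.}
If $T$ is exceptional, then $|T|\le j-1$, its block was not modified, and
$L_T$ contains a crossing gap $\{u,u'\}$ with $u\in X_i$ and $u'\in X_k$. In
the notation of Lemma \ref{structure} (a), $T$ has a leader $y\in A$ preceding
$u$ and a leader $y'\in A'$ preceding $u'$. We fix the gap and count the
choices of $T$.

Suppose that one of the two vertices, say $u'$, is strong. Then $A$ is a
clique, so there are at most $d$ choices for $y$. Also $u\in Y_i$, and hence
$y\in Y_i$. As the block was not modified, some other vertex of $T$ is not
regular. This leaves $o(n)\cdot O(n^{j-3})$ choices.

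Suppose that neither vertex is strong. Then $A$ and $A'$ each contain at most
$d$ full vertices, so both have size $o(n)$. If one of them has size at most
$d$, then $|A||A'|=o(n)$. Otherwise, by Lemma \ref{structure} (a), there is a
crossing gap between any $d+1$ vertices of $A$ and any $d+1$ vertices of $A'$.
By averaging, $|A||A'|$ is at most $(d+1)^2$ times the number of crossing
gaps, which is again $o(n)$. Once more there are $o(n)\cdot O(n^{j-3})$
choices.

\smallskip
{\em Step 3: the final count.}
Summing over all transversals $T$ avoiding $Q$, whether cliques or not, gives
\[
\sum_Tx^{|T|}(1+x)^{\ell-|T|}=\prod_{i=1}^\ell\bigl(1+(|X_i|+1)x\bigr).
\]
Since $\sum_i(|X_i|+1)=n-d+\ell=n-r$, the coefficient of $x^j$ is at most
$\tau_j(n-r)$. At least $cMn^{j-2}$ of the transversals of size $j$ are not
cliques, and these do not occur in (\ref{blocks}). Therefore
\[
\beta_j\le\tau_j(n-r)-(c-o(1))Mn^{j-2}\le\tau_j(n-r)
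\]
for large $n$. This contradicts (\ref{counter}).
\end{proof}

An acyclic flag complex of dimension $\ell$ is $\ell$-Leray. So the case
$r=k=1$ of Theorem \ref{large} answers \cite[Question 3.5]{Bl} affirmatively
in each dimension, for all sufficiently large numbers of vertices.

We expect that Theorem \ref{large} holds for every $n$. This is true for
$\ell=1$ by (\ref{kalai}), and for $\ell=2$ by Theorem \ref{KK}. We have not
been able to prove it for $\ell\ge3$. The argument of Lemma \ref{lie} would
there require a Tur\'an inequality for Lie algebras of cohomological dimension
$\ell$, of the kind proposed in \cite[Question 2]{W}.

\end{document}
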